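\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Homogeneous Hermitian-symplectic manifolds]
{Homogeneous Hermitian-symplectic manifolds are K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian-symplectic form is a closed real $2$-form with positive $(1,1)$-part. Cao and Chen proved that a homogeneous complex manifold $G/K$, with $K$ compact and $G$ unimodular, has an invariant K\"ahler metric whenever it has an invariant Hermitian-symplectic form. We prove this for every connected Lie group $G$. In particular, the analogue of the Streets--Tian conjecture holds for all real Lie algebras. Without unimodularity the invariant Aeppli slice is unbounded and may contain no K\"ahler metric, so the volume cannot be maximized on it. We use the pluriclosed flow to obtain either a fibration with compact fibres of positive Ricci curvature, or a fibration with flat fibres over a homogeneous bounded domain. In both cases we construct the K\"ahler form from the fibration.
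\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A real $2$-form $\Omega$ on a complex manifold $(M^n,J)$ is \emph{Hermitian-symplectic} if it is closed and $\omega=\Omega^{1,1}$ is positive, that is, if it is a symplectic form taming $J$. We write $\Omega=\omega+\alpha+\ov\alpha$ with $\alpha$ of type $(2,0)$. K\"ahler forms are the case $\alpha=0$. The Streets--Tian conjecture \cite{ST} predicts that a compact complex manifold with a Hermitian-symplectic form also has a K\"ahler form. It is known for surfaces \cite{LZ,ST}.

In higher dimensions, much of the evidence comes from invariant structures. Enrietti--Fino--Vezzoni treated nilmanifolds \cite{EFV}, and Fino--Kasuya treated completely solvable solvmanifolds \cite{FK}. Further classes are surveyed in \cite{CC}. Building on work of Kwong \cite{Kwong}, Cao and Chen \cite[Theorem 1]{CC} then proved that an invariant Hermitian-symplectic form on $G/K$ yields an invariant K\"ahler metric whenever $K$ is compact and $G$ is connected and \emph{unimodular}. Their closing remark leaves the nonunimodular case undecided.

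For Lie algebras which need not be unimodular, the conclusion was obtained by Enrietti--Fino in real dimension four \cite{EF}, and by Fino--Paradiso in the almost abelian case \cite[Theorem 6.1]{FP}. For nonintegrable structures, unimodularity does make a difference. A tamed almost complex structure on a unimodular four-dimensional Lie algebra is compatible with a symplectic form \cite{LT}, whereas Cubas--Draghici found nonunimodular counterexamples \cite{CD}.

We show that for integrable structures the hypothesis can be removed in every dimension and for every compact isotropy group.

\begin{theorem}\label{thm:main}
Let $G$ be any connected real Lie group, $K\subset G$ a compact subgroup, and $J$ a $G$-invariant integrable complex structure on $X=G/K$. If $(X,J)$ has a $G$-invariant Hermitian-symplectic form, then it has a $G$-invariant K\"ahler metric.
\end{theorem}

The case of trivial isotropy settles the Lie algebra version of the conjecture.

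\begin{corollary}\label{cor:algebra}
An integrable complex structure on a finite-dimensional real Lie algebra is tamed by a symplectic form if and only if it is compatible with a symplectic form.
\end{corollary}

The structure theorem of Dorfmeister--Nakajima \cite{DN} therefore extends from K\"ahler forms to taming forms.

\begin{corollary}\label{cor:structure}
Let $\Omega$ be a Hermitian-symplectic form on a connected complex manifold $X$, and suppose that the biholomorphisms preserving $\Omega$ act transitively. Then $X$ has a homogeneous K\"ahler metric. In particular, $X$ is a holomorphic fibre bundle over a homogeneous bounded domain, whose fibre is the product of a flat homogeneous K\"ahler manifold and a flag manifold.
\end{corollary}

All invariant Hermitian metrics on $G/K$ have the same Chern--Ricci form $\rho$. Our proof also shows that $\rho$ decides whether the pluriclosed flow is immortal.

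\begin{theorem}\label{thm:flow}
In the setting of Theorem \ref{thm:main}, let $\omega_t$ be the invariant pluriclosed flow starting at the $(1,1)$-part of an invariant Hermitian-symplectic form. It exists for all $t\geq0$ if and only if $\rho\leq0$, and then $\omega_t/t\to-\rho$ as $t\to\infty$. This is always the case when $K$ is trivial.
\end{theorem}

A group with a cocompact lattice is unimodular, so Theorem \ref{thm:main} gives no new compact quotients. What it adds are the noncompact homogeneous spaces on which invariant forms cannot be integrated by parts. In \cite{CC} the K\"ahler metric is found by maximizing the volume on the invariant Aeppli slice of $\omega$. We will see that this slice is unbounded for every nonunimodular group, and that it need not contain any K\"ahler or balanced metric. Thus the assertion about the slice in \cite[Theorem 1]{CC} does not extend, and a different construction is required.

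Our analytic input is the evolution equation for the torsion potential found by Streets \cite{S}; see also Ye \cite{Ye} for the flow of Hermitian-symplectic forms and Kwong \cite{Kwong} for the flow as an ordinary differential equation on a slice. On a homogeneous space, Streets' equation makes the torsion square integrable in time. We deduce that $\rho\geq0$ forces unimodularity. This allows us to apply the theorem of Cao--Chen to the fibres of a suitable fibration of $X$.

The algebraic part adapts tools from the theory of homogeneous K\"ahler manifolds. The fibration by the kernel of $\rho$ goes back to Hano--Kobayashi \cite{HK}, and Nakajima \cite{N} described it for K\"ahler metrics with $\rho\leq0$. Lemma \ref{lem:modify} is a version of Dorfmeister's modifications \cite{D}, and Lemma \ref{lem:weights} is a version of the analysis of symplectic representations in \cite{GPV}. Lemmas \ref{lem:griffiths} and \ref{lem:fixed} are homogeneous forms of Griffiths' curvature formula and theorem of the fixed part \cite{G}. The main theorem of \cite{DN} is applied only to a quotient of $X$ already known to be K\"ahler.

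Sections \ref{sec:prelim} and \ref{sec:invariant} collect the identities and quoted results that we need. Section \ref{sec:flow} studies the flow. Sections \ref{sec:flat} and \ref{sec:complement} treat the case $\rho\leq0$, and Section \ref{sec:proof} completes the proofs. The last two sections concern the Aeppli slice and examples.

\section{Preliminaries}\label{sec:prelim}

Let $g$ be a Hermitian metric with fundamental form $\omega$, and let $\nabla$, $T$, $R$ be its Chern connection, torsion and curvature. Components are taken in a unitary coframe $\varphi_1,\dots,\varphi_n$, and indices after a comma denote covariant derivatives. Squared norms are sums over all components, so $|T|^2=\sum|T^j_{ik}|^2$. Put
$$
\eta_i=\sum_kT^k_{ki},\qquad \rho_{i\bar j}=\sum_kR_{i\bar jk\bar k},\qquad
S_{i\bar j}=\sum_kR_{k\bar ki\bar j},\qquad Q_{i\bar j}=\sum_{k,p}T^p_{ik}\ov{T^p_{jk}}.
$$
We identify a Hermitian matrix $(u_{i\bar j})$ with the form $\ii\sum u_{i\bar j}\varphi_i\wedge\ov\varphi_j$. Then $Q\geq0$, and $\rho$ is the Chern--Ricci form. The form $\eta=\sum\eta_i\varphi_i$ satisfies $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$. Write $\nabla=\nabla'+\nabla''$ for the decomposition by type, and set
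$$
\square=\sum_k\nabla_k\nabla_{\bar k},\qquad \xi_\omega=\ii(\ov\eta-\eta).
$$
The following identities underlie the pluriclosed flow \cite{ST,S}. We derive them to fix the signs.

\begin{lemma}\label{lem:identities}
If $\Omega=\omega+\alpha+\ov\alpha$ is Hermitian-symplectic, then
$$
(d\xi_\omega)^{1,1}=\rho-S+Q,\qquad (d\xi_\omega)^{2,0}=\square\alpha,\qquad
|\nabla''\alpha|^2=|T|^2=\tr_\omega(d\xi_\omega)^{1,1}.
$$
\end{lemma}

\begin{proof}
The first Bianchi identity gives
\begin{equation}\label{eq:bianchi}
R_{k\bar ji\bar l}-R_{i\bar jk\bar l}=T^l_{ik,\bar j},\qquad
\sum_{\mathrm{cyc}(i,j,k)}\Bigl(T^l_{ij,k}+\sum_pT^p_{ij}T^l_{pk}\Bigr)=0.
\end{equation}
The equation $\partial\omega+\ov\partial\alpha=0$ and its consequence $\partial\ov\partial\omega=0$ read
\begin{equation}\label{eq:hs}
\alpha_{ij,\bar k}=-\ii T^k_{ij},\qquad
T^j_{ik,\bar l}-T^l_{ik,\bar j}=\sum_pT^p_{ik}\ov{T^p_{jl}}.
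\end{equation}
Taking traces in the first equation of \eqref{eq:bianchi} and the second equation of \eqref{eq:hs}, we get
$$
S_{i\bar j}-\sum_kR_{i\bar kk\bar j}=\sum_kT^j_{ik,\bar k}=Q_{i\bar j}-\eta_{i,\bar j},\qquad
\sum_kR_{i\bar kk\bar j}-\rho_{i\bar j}=-\ov{\eta_{j,\bar i}}.
$$
The matrix of $(d\xi_\omega)^{1,1}$ is $\eta_{i,\bar j}+\ov{\eta_{j,\bar i}}$, so the first formula follows by addition. The trace of the second equation of \eqref{eq:bianchi} is
$$
\sum_kT^k_{ij,k}=\eta_{j,i}-\eta_{i,j}+\sum_pT^p_{ij}\eta_p=(\partial\eta)_{ij}.
$$
Hence $\square\alpha=-\ii\partial\eta=(d\xi_\omega)^{2,0}$. The last formula follows from \eqref{eq:hs} and $\tr_\omega S=\tr_\omega\rho$.
\end{proof}

We quote four results. The first is trivial in complex dimension at most one.

\begin{lemma}[{\cite[Theorem 1]{CC}}]\label{lem:CC}
Theorem \ref{thm:main} holds when $G$ is unimodular.
\end{lemma}

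\begin{lemma}\label{lem:ricci}
Let $N$ be a connected homogeneous K\"ahler manifold with Ricci form $\rho_N\geq0$. Then bounded holomorphic functions on $N$ are constant \cite{Yau}. If $\rho_N>0$, then $N$ is compact, by Myers' theorem. If $\rho_N=0$, then $N$ is flat \cite{AK}.
\end{lemma}

\begin{lemma}[\cite{DN}]\label{lem:DN}
A connected homogeneous K\"ahler manifold is a holomorphic fibre bundle over a homogeneous bounded domain. With the induced metric, the fibre is the product of a flat homogeneous K\"ahler manifold and a compact simply connected homogeneous K\"ahler manifold.
\end{lemma}

The second factor is a flag manifold and has positive Ricci form \cite{Ko}. Thus Lemma \ref{lem:ricci} applies to these fibres.

\begin{lemma}[\cite{Ka,PS,KMO}]\label{lem:siegel}
Let $D$ be a homogeneous bounded domain, $o\in D$, and $\mf b$ the Lie algebra of $\Aut(D)$.
\begin{enumerate}
\item[(a)] The adjoint representation identifies $\Aut(D)^0$ with the identity component of a real algebraic group. The isotropy groups are its maximal compact subgroups.
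\item[(b)] Let $\Sigma\subset\Aut(D)^0$ be a split solvable subgroup acting simply transitively. Then $D$ has a realization as a Siegel domain
$$
\{(z,u)\in\C^p\times\C^q:\ \operatorname{Im}z-\Phi(u,u)\in\mathcal C\},\qquad o=(\ii E,0),\quad E\in\mathcal C,
$$
in which the Lie algebra of $\Sigma$ contains the generator $A_0$ of $(z,u)\mapsto(e^tz,e^{t/2}u)$, the space $\mf b_1=\R^p$ of real translations in $z$, and the space
$\mf b_{1/2}=\{2\ii\Phi(u,w)\partial_z+w\,\partial_u:w\in\C^q\}$.
\item[(c)] The algebra $\mf b$ consists of polynomial vector fields, and the eigenspace decomposition of $\ad_{A_0}$ is
$\mf b=\mf b_{-1}\oplus\mf b_{-1/2}\oplus\mf b_0\oplus\mf b_{1/2}\oplus\mf b_1$.
The elements of $\mf b_0$ are linear and preserve $\C^p$ and $\C^q$. Those of $\mf b_{-1}\oplus\mf b_{-1/2}$ vanish at the origin.
\end{enumerate}
\end{lemma}

We use the bracket of the Lie algebra of the group, which is the negative of the bracket of vector fields. Our degrees are therefore opposite to those of \cite{KMO}.

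\section{Invariant forms and the Ricci form}\label{sec:invariant}

In Sections \ref{sec:invariant}--\ref{sec:complement}, $X=G/K$ is as in Theorem \ref{thm:main}, it has complex dimension $n$ and an invariant Hermitian-symplectic form, and \emph{$K$ is connected}. Let $o$ be the base point. Invariant forms on $X$ are regarded as forms on $\mf g$. By Cartan's formula, a closed $2$-form on $\mf g$ arises in this way exactly when its kernel contains $\mf k$.

Let $\mf q\subset\mf g^\C$ be the preimage of $T_o^{0,1}X$. It is a subalgebra, with $\mf q+\ov{\mf q}=\mf g^\C$ and $\mf q\cap\ov{\mf q}=\mf k^\C$. An invariant real $2$-form $\Psi$ has type $(1,1)$ when $\Psi(\mf q,\mf q)=0$. It tames $J$ when $\ii\Psi(Z,\ov Z)>0$ for all $Z\in\mf q\setminus\mf k^\C$.

A \emph{$J$-subalgebra} is a subalgebra $\mf h\supset\mf k$ such that $\mf h/\mf k$ is $J$-invariant. If $H$ is the corresponding connected Lie subgroup, then $H/K$ is a homogeneous complex manifold. It inherits an invariant Hermitian-symplectic form by restriction.

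The \emph{modular form} $\theta(x)=\tr\ad_x$ is a closed invariant $1$-form on $X$. Every invariant $(2n-1)$-form $\gamma$ satisfies
\begin{equation}\label{eq:stokes}
d\gamma=-\theta\wedge\gamma.
\end{equation}
Indeed, $\gamma=\iota_v\nu$ for an invariant volume form $\nu$ and a $K$-fixed vector $v$, and $d\iota_v\nu=-\theta(v)\nu$; see \cite[proof of Lemma 3]{CC}.

Let $W$ be a $\mf q$-module on which $\mf k$ acts with imaginary trace. There is a unique complex linear form $\chi_W$ on $\mf g^\C$ which is imaginary on $\mf g$ and equals the trace of the action on $\mf q$. Put
$$
c_W(Z)=\chi_W([Z,\ov Z]),\qquad Z\in\mf q.
$$
This is additive in exact sequences. For $W=\mf g^\C/\mf q$ we write $\chi_X$ and $c_X$. The form $\chi_X$ is the connection form of the invariant Chern connection on the anticanonical bundle. This gives Koszul's formula \cite{Ko}:
\begin{equation}\label{eq:koszul}
\rho=\ii d\chi_X\ \text{ on }\mf g,\qquad \ii\rho(Z,\ov Z)=c_X(Z).
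\end{equation}

\begin{lemma}\label{lem:griffiths}
Let $G$ act linearly on a complex vector space $W$, preserving a Hermitian form $h$. Let $P_1\subset P\subset W$ be $\mf q$-submodules, with $h$ positive definite on $P$ and negative definite on $P^\perp$.
\begin{enumerate}
\item[(a)] The map $f(aK)=aP$ is a holomorphic map from $X$ to a bounded domain, and
$-c_{W/P}(Z)=c_P(Z)=|df_o(\ov Z)|^2$.
\item[(b)] If $c_{P/P_1}=0$, then $P_2=P\cap P_1^\perp$ is $\mf g$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\in\mf q$, the operator $\ov Z$ is minus the $h$-adjoint of $Z$. With respect to orthonormal bases of the summands of $W=P_1\oplus P_2\oplus P^\perp$, we therefore have
$$
Z=\begin{pmatrix}*&a&*\\0&z&b\\0&0&*\end{pmatrix},\qquad
\ov Z=\begin{pmatrix}*&0&0\\-a^*&-z^*&0\\ *&b^*&*\end{pmatrix}.
$$
On both $\mf q$ and $\ov{\mf q}$, hence on $\mf g^\C$, the form $\chi_{P/P_1}$ is the trace of the middle block. Thus
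$$
c_{P/P_1}(Z)=\tr(a^*a)+\tr(bb^*).
$$
If this vanishes for all $Z$, then $\mf q$ and $\ov{\mf q}$ preserve $P_2$. This proves (b).

The maximal positive subspaces of $W$ are the graphs of strict contractions $P\to P^\perp$, so they form a bounded domain. The map $f$ is equivariant, and it is holomorphic because $\mf q$ preserves $P$. Taking $P_1=0$ gives $df_o(\ov Z)=b^*$ and $c_P(Z)=\tr(bb^*)$. Finally $c_W=0$, since $\chi_W$ is the trace of a representation of $\mf g^\C$.
\end{proof}

\section{The pluriclosed flow}\label{sec:flow}

The invariant Hermitian-symplectic forms make up an open cone in the finite-dimensional space of closed invariant $2$-forms. On this cone consider the ordinary differential equation
\begin{equation}\label{eq:flow}
\dot\Omega_t=d\xi_t-\varepsilon\rho,\qquad \xi_t=\xi_{\omega_t},
\end{equation}
where \emph{either $\varepsilon=1$, or $\varepsilon=0$ and $\rho\geq0$}. By Lemma \ref{lem:identities},
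\begin{equation}\label{eq:flow-parts}
\dot\omega=-S+Q+(1-\varepsilon)\rho\ \geq\ -S,\qquad \dot\alpha=\square\alpha.
\end{equation}
For $\varepsilon=1$, the family $\omega_t$ is the pluriclosed flow. Let $[0,t_*)$ be the maximal interval of existence. Below, $|\cdot|$ is the norm of $g_t$ and $\|\cdot\|$ is a fixed norm. Constants $C$ do not depend on $t$.

\begin{lemma}[{after Streets, \cite{S}}]\label{lem:bochner}
Every smooth family $\beta$ of invariant $(p,0)$-forms satisfies
\begin{equation}\label{eq:bochner}
\frac d{dt}|\beta|^2\leq2\operatorname{Re}\langle\dot\beta-\square\beta,\beta\rangle-|\nabla''\beta|^2.
\end{equation}
In particular, $|\alpha_t|^2+\int_0^t|T|^2\,ds\leq C$.
\end{lemma}

\begin{proof}
Let Hermitian matrices act on $(p,0)$-forms as derivations. The Ricci identity gives $\sum_k\nabla_{\bar k}\nabla_k\beta=\square\beta+S\beta$. The function $|\beta|^2$ is constant on $X$, so
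$$
0=\square|\beta|^2=2\operatorname{Re}\langle\square\beta,\beta\rangle+\langle S\beta,\beta\rangle+|\nabla'\beta|^2+|\nabla''\beta|^2.
$$
By \eqref{eq:flow-parts}, $\frac d{dt}|\beta|^2\leq2\operatorname{Re}\langle\dot\beta,\beta\rangle+\langle S\beta,\beta\rangle$. Combining the two relations proves \eqref{eq:bochner}. For $\beta=\alpha$ it becomes $\frac d{dt}|\alpha|^2\leq-|T|^2$.
\end{proof}

\begin{lemma}\label{lem:limits}
If $t_*=\infty$, then $\Omega_t/t\to-\varepsilon\rho$. If $t_*<\infty$, then $\varepsilon=1$ and $\Omega_t$ converges to
$$
\Omega_*=\Omega_0-t_*\rho+d\zeta
$$
for an invariant $1$-form $\zeta$. In this case $\omega_*=\Omega_*^{1,1}\geq0$, the forms $\Omega_*$ and $\omega_*$ have the same kernel $\mf h\neq\mf k$, and $\rho|_{\mf h}\geq0$.
\end{lemma}

\begin{proof}
For a $J$-subalgebra $\mf h$, let $m_{\mf h}(t)$ be the trace of $g_t$ with respect to $g_0$ on $\mf h/\mf k$. Since $|\xi_t|\leq C|T|$ and $d\xi_t(x,y)=-\xi_t([x,y])$, we have
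\begin{equation}\label{eq:xi}
\|\xi_t|_{\mf h}\|+\|d\xi_t|_{\mf h}\|\leq C\sqrt{m_{\mf h}}\,|T|,\qquad
|\dot m_{\mf h}|\leq C+C\sqrt{m_{\mf h}}\,|T|.
\end{equation}
By Lemma \ref{lem:bochner} and the Cauchy--Schwarz inequality, $M(t)=\max_{[0,t]}m_{\mf g}$ satisfies $M\leq C(1+t)+C\sqrt{Mt}$. Hence $m_{\mf g}\leq C(1+t)$, and for $t_0<t$,
\begin{equation}\label{eq:xi-integral}
\int_{t_0}^t\|\xi_s\|\,ds\leq C(1+t)\Bigl(\int_{t_0}^{t_*}|T|^2\,ds\Bigr)^{1/2}.
\end{equation}
If $t_*=\infty$, the last factor tends to zero as $t_0\to\infty$. Thus $\int_0^t\xi_s\,ds=o(t)$, which proves the first assertion.

Let $t_*<\infty$. By \eqref{eq:xi-integral}, the integral $\zeta=\int_0^{t_*}\xi_s\,ds$ converges, so $\Omega_t$ has a limit $\Omega_*$. The form $\omega_*$ is semipositive, and it is degenerate on $\mf g/\mf k$ by maximality of $t_*$. If $\varepsilon=0$, Lemma \ref{lem:identities} would give $\frac d{dt}\log\det g_t=|T|^2\geq0$, which excludes degeneration. So $\varepsilon=1$.

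Let $\mf h=\ker\omega_*$. Lemma \ref{lem:bochner} gives $|\alpha_t(x,y)|\leq C|x||y|$, and in the limit $\mf h\subset\ker\Omega_*$. Conversely, if $x\in\ker\Omega_*$, then $\omega_*(x,Jx)=0$, so $x\in\mf h$. As the kernel of a closed form and of a $(1,1)$-form, $\mf h$ is a $J$-subalgebra.

Now $m_{\mf h}(t)\to0$ as $t\to t_*$. Integrating \eqref{eq:xi} backwards, we see that $M_1(t)=\sup_{[t,t_*)}m_{\mf h}$ satisfies $M_1\leq C(t_*-t)+C\sqrt{M_1(t_*-t)}$. Hence $m_{\mf h}\leq C(t_*-t)$. Using \eqref{eq:flow} and \eqref{eq:xi} again,
$$
\bigl\|\Omega_t|_{\mf h}-(t_*-t)\rho|_{\mf h}\bigr\|\leq C(t_*-t)\Bigl(\int_t^{t_*}|T|^2\,ds\Bigr)^{1/2}.
$$
So $\rho|_{\mf h}$ is the limit of the taming forms $\Omega_t|_{\mf h}/(t_*-t)$, and it is semipositive.
\end{proof}

The next proposition recovers unimodularity in the places where we need it.

\begin{proposition}\label{prop:unimodular}
If $\rho\geq0$, then $G$ is unimodular.
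\end{proposition}

\begin{proof}
Take $\varepsilon=0$. By Lemma \ref{lem:limits}, $t_*=\infty$ and $m_{\mf g}(t)=o(t)$. Suppose that $\theta\neq0$, and put $\beta=\theta^{1,0}$ and $y(t)=|\beta|^2$. Since $g_t\leq m_{\mf g}g_0$, we have $y(t)\geq y(0)/m_{\mf g}(t)$. Thus
\begin{equation}\label{eq:ty}
ty(t)\longrightarrow\infty.
\end{equation}

Locally $\theta=df$ for a real function $f$, and $\beta_{i,\bar j}$ is the complex Hessian of $f$. Applying \eqref{eq:stokes} to $\ii\ov\beta\wedge\omega^{n-1}$ gives
\begin{equation}\label{eq:modular}
\sum_k\beta_{k,\bar k}=-|\beta|^2+\sum_k\eta_k\ov{\beta_k}.
\end{equation}
Consequently $n|\nabla''\beta|^2\geq\frac12y^2-|\eta|^2y$. Since $\partial\ov\partial f$ is closed, we also have
$$
\nabla_k\beta_{i,\bar l}-\nabla_i\beta_{k,\bar l}=\sum_pT^p_{ik}\beta_{p,\bar l}.
$$
The function \eqref{eq:modular} is constant on $X$, so taking the trace yields $|\square\beta|\leq|T||\nabla''\beta|$. As $\dot\beta=0$, inequality \eqref{eq:bochner} gives
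$$
\dot y\leq2|T||\nabla''\beta|\sqrt y-|\nabla''\beta|^2
\leq2|T|^2y-\tfrac12|\nabla''\beta|^2
\leq C|T|^2y-\frac{y^2}{4n}.
$$
With $u(t)=C\int_0^t|T|^2ds$, it follows that $\frac d{dt}(e^u/y)\geq1/(4n)$. The function $u$ is bounded by Lemma \ref{lem:bochner}, so $ty(t)$ is bounded. This contradicts \eqref{eq:ty}.
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\Psi$ be a closed invariant real $2$-form with $\Psi^{1,1}\geq0$ and $\ker\Psi=\ker\Psi^{1,1}=\mf h$. Suppose that $\rho|_{\mf h}\geq0$, and put $Y=H/K$. Then $H$ is unimodular, $Y$ has an invariant K\"ahler metric, $\rho_Y=\rho|_{\mf h}$, and $H$ acts complex linearly on $\mf g/\mf h$.
\end{lemma}

\begin{proof}
The group $H$ acts on $W=(\mf g/\mf h)^\C$ and preserves $h(v,w)=\ii\Psi(v,\ov w)$. The image $P$ of $\mf q$ in $W$ is invariant under $\mf q_Y=\mf q\cap\mf h^\C$. The form $h$ is positive on $P$ and negative on $\ov P$, and $W=P\oplus\ov P$. Hence $h$ is negative on $P^\perp$. Consider the exact sequence
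$$
0\to\mf h^\C/\mf q_Y\to\mf g^\C/\mf q\to W/P\to0.
$$
Lemma \ref{lem:griffiths}(a), applied to $Y$, gives $c_Y=c_X+c_P\geq0$ on $\mf q_Y$. Thus $\rho_Y\geq0$. By Proposition \ref{prop:unimodular} the group $H$ is unimodular, and by Lemma \ref{lem:CC} the manifold $Y$ has an invariant K\"ahler metric. By Lemma \ref{lem:ricci}, the map $aK\mapsto aP$ is constant on $Y$. So $H$ preserves $P$, and $c_P=0$.
\end{proof}

In this situation $\mf q+\mf h^\C$ is a subalgebra. If $H$ is closed, it defines an invariant complex structure on $G/H$ for which $X\to G/H$ is holomorphic, and $\Psi$ descends to a Hermitian-symplectic form on $G/H$.

\begin{proposition}\label{prop:dichotomy}
Let $\varepsilon=1$. If $t_*=\infty$, then $\rho\leq0$. If $t_*<\infty$, there is a compact connected subgroup $H\supsetneq K$ such that $G/H$ has an invariant complex structure and an invariant Hermitian-symplectic form, the map $\pi:X\to G/H$ is holomorphic, and $\rho$ is positive on its fibres.
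\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:limits}. If $t_*<\infty$, then Lemma \ref{lem:fibre} applies to $\Psi=\Omega_*$. Thus $Y=H/K$ is K\"ahler with $\rho_Y=\rho|_{\mf h}\geq0$.

Let $\mf h'\subset\mf h$ be the kernel of $\rho_Y$. Applying Lemma \ref{lem:fibre} to $Y$ and $\Psi=\rho_Y$, we find that $H'$ is unimodular. Both $\Omega_*$ and $\rho$ restrict to zero on $\mf h'$, so $\Omega_0=-d\zeta$ on $H'/K$. If $H'/K$ had complex dimension $k>0$, the volume form $\Omega_0^k$ would have an invariant primitive, contrary to \eqref{eq:stokes}. Hence $\mf h'=\mf k$ and $\rho_Y>0$. By Lemma \ref{lem:ricci}, $Y$ is compact, and so is $H$. The remaining claims follow from the observation preceding the proposition.
\end{proof}

\section{The flat fibres}\label{sec:flat}

In this section and the next, we assume that $\rho\leq0$ and put $\mf h=\ker\rho$. By \eqref{eq:koszul}, $H$ is the identity component of the coadjoint stabilizer of $\chi_X$, so it is closed. Apply Lemma \ref{lem:fibre} to $\Psi=-\rho$. It shows that $D=G/H$ is a homogeneous K\"ahler manifold with K\"ahler form $-\rho$. It also gives an invariant Ricci-flat K\"ahler metric on $Y=H/K$, which is flat by Lemma \ref{lem:ricci}.

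We first arrange that the group contains the translations of the fibres. For the purpose of proving Theorem \ref{thm:main}, we may replace $X$ and $G$ by their universal covers, enlarge the group, and divide by the kernel of the action. Indeed, a K\"ahler form invariant under the new group pulls back to a closed form on the original $\mf g$, and this defines an invariant K\"ahler form on the original $X$.

\begin{lemma}\label{lem:modify}
After such replacements, and a change of the invariant Hermitian-symplectic form $\Omega$, we may assume that $G$ acts effectively, $K$ is compact and connected, and $\mf h=\mf k\oplus V$ for an abelian ideal $V$ of $\mf g$.
\end{lemma}

\begin{proof}
We may suppose that $G$ is effective. The algebra $\mf h$ acts on the universal cover $\C^m$ of $Y$ by infinitesimal holomorphic motions. For $x\in\mf h$, let $r(x)\in\mf u(m)\oplus\mf u(\mf g/\mf h)$ consist of the linear part of this motion and the action on $\mf g/\mf h$. Put $\mf c=r(\mf h)$, which is a compact Lie algebra. On $\mf k$, the homomorphism $r$ is the isotropy representation, so it is injective there. Thus $\mf h$ embeds in $\mf c\ltimes\C^m$. It projects onto both factors, and $\mf k=\mf h\cap\mf c$.

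The translation part induces a surjective $1$-cocycle $\mf c\to\C^m/(\mf h\cap\C^m)$. A cocycle with values in a nontrivial irreducible real orthogonal $\mf c$-module is a coboundary $x\mapsto xu$, because the Casimir operator is invertible. It is not surjective, since $xu\perp u$. Therefore $\mf c$ acts trivially on $\C^m/(\mf h\cap\C^m)$.

Write $\C^m=U_0\oplus U_1$, where $U_0$ is the space of $\mf c$-fixed vectors and $U_1=\mf c\cdot\C^m$. We have shown that $U_1\subset\mf h$. The algebra $\mf h\cap(\mf c\oplus U_0)$ has an invariant inner product and contains $\mf k$ as an ideal, with abelian quotient $U_0$. Let $\mf a$ be the orthogonal complement of $\mf k$ in it. Then
$$
\mf h=\mf k\oplus\mf a\oplus U_1,\qquad[\mf a,\mf k\oplus\mf a]=0.
$$
Since $U_0$ is a complex subspace, $\mf a$ has a complex structure $J$ with $x+\ii Jx\in\mf q$ for all $x\in\mf a$.

The algebra $\mf a$ acts semisimply, with imaginary eigenvalues, on both $\mf h$ and $\mf g/\mf h$. Hence $\mf g^\C$ is a sum of generalized weight spaces of $\mf a$, with weights $\ii\mu$, $\mu\in\mf a^*$. The eigenvalue of $\ad_{x+\ii Jx}$ on such a space is $\ii\mu(x)-\mu(Jx)$, and these numbers determine $\mu$. So $\mf q$ is the sum of its intersections with the weight spaces. It is therefore preserved by the semisimple part $\delta_x$ of $\ad_x$, for each $x\in\mf a$. The $\delta_x$ are commuting derivations of $\mf g$ and depend linearly on $x$. Each agrees with $\ad_x$ on $\mf h$ and on $\mf g/\mf h$.

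The closure of $\{\exp\delta_x\}$ is a compact torus $\mathbb T\subset\Aut(\mf g)$, with Lie algebra $\mf t$. It fixes $\mf k\oplus\mf a$ pointwise and preserves $\mf q$ and $U_1$. Replace $\Omega$ by its average over $\mathbb T$, which is still Hermitian-symplectic. If $\widetilde G$ is the universal cover of $G$, then $\mathbb T\ltimes\widetilde G$ acts on the universal cover of $X$, preserving $J$ and $\Omega$. Its isotropy algebra is $\mf t\oplus\mf k$, and the kernel of $\rho$ is
$$
\mf t\oplus\mf h=(\mf t\oplus\mf k)\oplus V,\qquad V=U_1\oplus\{x-\delta_x:x\in\mf a\}.
$$
Here $V$ is an abelian ideal of $\mf t\oplus\mf h$ which acts trivially on $\mf g/\mf h$. Divide by the kernel of the action. The new isotropy group is a quotient of $\mathbb T\times K$, so it is compact and connected. We denote the new objects again by $G$, $K$, $\mf h=\mf k\oplus V$ and $D$.

It remains to show that $V$ is an ideal of $\mf g$. A Killing field vanishing to first order at a point is zero. Hence $V$ lies in the ideal $\mf n\subset\mf h$ of elements of $\mf g$ acting trivially on $D$. The nilradical of $\mf n$ is a nilpotent ideal of $\mf g$ lying between $V$ and $\mf k\oplus V$. If $x\in\mf k$ belongs to it, then $\ad_x$ is both nilpotent and semisimple on $\mf g$. So $x$ is central, and $x=0$ by effectiveness. Thus this nilradical is $V$.
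\end{proof}

From now on we assume the conclusion of Lemma \ref{lem:modify}. Put $F=\mf q\cap V^\C$. Then $V^\C=F\oplus\ov F$, which defines a complex structure on $V$ tamed by $\Omega$. As $V$ is an abelian ideal, the equation $d\Omega=0$ shows that $\mf g$ preserves $\Omega|_V$. It also shows that the $\Omega$-orthogonal complement $\mf l$ of $V$ is a subalgebra. Hence
\begin{equation}\label{eq:semidirect}
\mf g=\mf l\ltimes V,\qquad\mf k\subset\mf l.
\end{equation}
We write $xv=[x,v]$ for $v\in V^\C$. Lemma \ref{lem:griffiths} applies with $W=V^\C$, $P=F$ and $h(v,w)=\ii\Omega(v,\ov w)$.

\begin{lemma}\label{lem:fixed}
The positive form $\kappa=(\Omega|_V)^{1,1}$ on $V$ is $\mf g$-invariant.
\end{lemma}

\begin{proof}
Let $P_1$ be the kernel of $\Omega|_F$. It is a $\mf q$-submodule, and $\mf q$ preserves a nondegenerate $2$-form on $F/P_1$. Hence $\chi_{F/P_1}=0$. By Lemma \ref{lem:griffiths}(b), $P_2=F\cap P_1^\perp$ is $\mf g$-invariant.

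The decomposition $V^\C=(P_1\oplus\ov P_1)\oplus(P_2\oplus\ov P_2)$ is $\Omega$-orthogonal by the definitions of $P_1$ and $P_2$. So both summands are $\mf g$-invariant. On the first, $\kappa=\Omega$. On the second, $\mf g$ preserves both $\Omega$ and the complex structure, hence also $\kappa$.
\end{proof}

\begin{lemma}\label{lem:domain}
The manifold $D$ is biholomorphic to a homogeneous bounded domain.
\end{lemma}

\begin{proof}
Let $D\to D_0$ be the fibration of Lemma \ref{lem:DN}, and let $N$ be the fibre through the base point. Bounded holomorphic functions on the fibres are constant. Hence $G$ permutes the fibres and acts on $D_0$, preserving the Bergman volume form. By invariance, the volume form of $D$ is a constant multiple of the product of the Bergman volume form and the volume form along the fibres. Therefore $\rho_D|_N=\rho_N\geq0$.

The exact sequence
$$
0\to V^\C/F\to\mf g^\C/\mf q\to\mf g^\C/(\mf q+\mf h^\C)\to0
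$$
gives $c_X=c_D-c_F$ on $\mf q$. The map $aK\mapsto aF$ descends to $D$, and it is constant on $N$. If $N$ had positive dimension, we could choose $Z\in\mf q$ whose image in $T^{0,1}D$ is nonzero and tangent to $N$. Then $c_F(Z)=0$ by Lemma \ref{lem:griffiths}(a), so $c_X(Z)=c_D(Z)\geq0$. But $c_X(Z)<0$, since $Z\notin\mf h^\C$. Hence $N$ is a point.
\end{proof}

\section{A complex complement to the fibres}\label{sec:complement}

The subalgebra $\mf l$ in \eqref{eq:semidirect} need not be a $J$-subalgebra. We will replace it by one, using a grading which comes from the domain $D$.

\begin{lemma}\label{lem:grading}
Let $\mf l\subset\mf b$ be the Lie algebra of a connected Lie subgroup of $\Aut(D)$ acting transitively. Let $\mf p\subset\mf l^\C$ be the preimage of $T^{0,1}_oD$. There are a grading
$\mf l=\mf l_{-1}\oplus\mf l_{-1/2}\oplus\mf l_0\oplus\mf l_{1/2}\oplus\mf l_1$
and elements $A\in\mf l_0$, $E\in\mf l_1$ with the following properties.
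\begin{enumerate}
\item[(a)] The subalgebra $\mf p'=e^{-\ii\ad_E}\mf p$ equals $(\mf l_{-1}\oplus\mf l_{-1/2}\oplus\mf l_0)^\C\oplus\mf u$, where $\mf l_{1/2}^\C=\mf u\oplus\ov{\mf u}$.
\item[(b)] The eigenvalues of $\ad_A$ on $\mf l_\lambda$ have real part $\lambda$, and $[\mf l_0,E]=\mf l_1$.
\item[(c)] $[\mf u,[\mf u,\mf l_{-1}]]=0$.
\item[(d)] $\mf l_{-1/2}=[\mf l_{1/2},\mf l_{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:siegel}(a), and let $\widehat L\subset\Aut(D)^0$ be the identity component of the Zariski closure of the given subgroup. By Vinberg's theorem \cite{V}, $\widehat L$ is the product of a connected real triangular subgroup $\Sigma$ and a compact subgroup. The latter fixes a point of $D$, so $\Sigma$ is transitive. Since $\Sigma$ meets every compact subgroup trivially, it is simply transitive. Take the realization of Lemma \ref{lem:siegel}(b), and regard $E$ as an element of $\mf b_1$. By Chevalley's theorem, $[\widehat{\mf l},\widehat{\mf l}\,]=[\mf l,\mf l]$. Hence $A_0$ normalizes $\mf l$, and $\mf b_{1/2}\oplus\mf b_1\subset\mf l$. In particular, $\mf l$ is graded by $\mf l_\lambda=\mf l\cap\mf b_\lambda$.

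Let $I\in\mf b_0$ generate $(z,u)\mapsto(z,e^{\ii t}u)$. It commutes with $\mf b_0\oplus\mf b_1$, and $\ad_I$ is a complex structure on $\mf b_{1/2}$. Put $\mf u=\{x+\ii[I,x]:x\in\mf b_{1/2}\}$. Extend the map from $\mf b$ to holomorphic polynomial vector fields complex linearly. Then $\mf p$ consists of the elements of $\mf l^\C$ which vanish at $o=(\ii E,0)$. After translation, $\mf p'$ consists of those which vanish at the origin. Now (a) follows from Lemma \ref{lem:siegel}(c).

By (a), the following real elements lie in $\mf p$, and hence in the isotropy algebra at $o$:
\begin{equation}\label{eq:isotropy}
y+\tfrac12\ad_E^2y\ \ (y\in\mf l_{-1}),\qquad
y+[I,[E,y]]\ \ (y\in\mf l_{-1/2}).
\end{equation}
Thus the values of $\mf l_0\oplus\mf l_{1/2}\oplus\mf l_1$ at $o$ span $T_oD$. The value of $x\in\mf b_0$ at $o$ is $(\ii[x,E],0)$, so $[\mf l_0,E]=\mf l_1$. Choose $A\in\mf l_0$ with $[A,E]=E$. Then $A-A_0$ vanishes at $o$, so $\ad_{A-A_0}$ has imaginary eigenvalues. This proves (b).

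The Killing form $B$ of $\mf b$ is negative definite on the isotropy algebra. By \eqref{eq:isotropy},
\begin{equation}\label{eq:killing}
B(y,\ad_E^2y)<0\ \ (0\neq y\in\mf l_{-1}),\qquad
B(y,[I,[E,y]])<0\ \ (0\neq y\in\mf l_{-1/2}).
\end{equation}
The same argument applies to $\mf b$ itself. So $\ad_E^2:\mf b_{-1}\to\mf b_1$ is injective, and it follows that $I$ commutes with $\mf b_{-1}$. Thus $\ad_I$ acts on $[\mf u,[\mf u,\mf l_{-1}]]$ as $-2\ii$. This space lies in $\mf b_0^\C$, where $\ad_I=0$, which proves (c).

Let $\mf i$ be the ideal of $\mf l$ generated by $\mf l_{-1}$. It is graded, and $\mf i_{-1/2}=[\mf l_{1/2},\mf l_{-1}]$ by the Poincar\'e--Birkhoff--Witt theorem. Suppose that (d) fails. Counting dimensions, we find $0\neq y\in\mf l_{-1/2}$ with $B([E,y],\mf i_{-1/2})=0$. By the grading, $[E,y]$ then lies in the ideal $\mf i^\perp=\{x\in\mf l:B(x,\mf i)=0\}$.

The element $k=\ad_y^2E\in\mf l_0$ satisfies $[E,k]=[y,[E,[y,E]]]=0$, so it vanishes at $o$. It is nonzero, because $B(k,I)=B(y,[I,[E,y]])<0$. Therefore $y'=\ad_y^2k\in\mf l_{-1}$ satisfies $B(y',E)=B(k,k)<0$, and $y'\neq0$. However, $y'\in\mf i^\perp$ and $\ad_E^2y'\in\mf i$, so $B(y',\ad_E^2y')=0$. This contradicts \eqref{eq:killing}.
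\end{proof}

We return to the algebra $\mf l$ of \eqref{eq:semidirect}, and let $\mf p$ be the image of $\mf q$ under the projection $\mf g^\C\to\mf l^\C$. The kernel of the action of $\mf l$ on $D$ is an ideal contained in $\mf k$. The Killing form of $\mf g$ is negative definite on it, so it has a complementary ideal in $\mf l$. Apply Lemma \ref{lem:grading} to this complement, and give the kernel degree zero. Then (a)--(d) hold for $\mf l$ and $\mf p$. Note that $\mf p\cap\mf l=\mf k$.

Let $V_\lambda\subset V$ be the real subspace defined by the generalized eigenspaces of $A$ whose eigenvalues have real part $\lambda$. Then $\mf g_\lambda=\mf l_\lambda\oplus V_\lambda$ is a grading of $\mf g$. By Lemma \ref{lem:fixed}, $\kappa(V_\lambda,V_\mu)=0$ unless $\lambda+\mu=0$.

\begin{lemma}\label{lem:weights}
We have $V=V_{-1/2}\oplus V_0\oplus V_{1/2}$, and $E:V_{-1/2}\to V_{1/2}$ is bijective. Moreover,
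$$
F':=e^{-\ii E}F=V_{-1/2}^\C\oplus F_0,\qquad V_0^\C=F_0\oplus\ov F_0,
$$
and $\ii\kappa(w,\ov w)>0$ for $0\neq w\in F_0$.
\end{lemma}

\begin{proof}
The space $F'$ is Lagrangian for $\kappa$. It is invariant under $A\in\mf p'$, so it is graded. The form $h_\kappa(v,w)=\ii\kappa(v,\ov w)$ is positive on $F$. Let $0\neq v\in F'\cap V_\lambda^\C$ and $m=-2\lambda$. For real $s,s'$,
$$
h_\kappa(e^{\ii sE}v,e^{\ii s'E}v)=\ii\kappa(e^{\ii(s+s')E}v,\ov v).
$$
Only the term $E^mv$ of the exponential series can contribute, and the value at $s=s'=1$ is positive. Hence $m$ is a nonnegative integer, and the expression equals
\begin{equation}\label{eq:monomial}
c\Bigl(\frac{s+s'}2\Bigr)^m,\qquad c=\ii\frac{(2\ii)^m}{m!}\kappa(E^mv,\ov v)>0.
\end{equation}
So $F'$ has no component of positive degree. Being Lagrangian, it contains every $V_\lambda$ with $\lambda<0$, and its degree zero part $F_0$ is Lagrangian in $V_0^\C$. The case $m=0$ gives the positivity on $F_0$, and hence $F_0\cap\ov F_0=0$.

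Now let $v\in V_\lambda$ be real and nonzero, with $\lambda<0$. If $m=2$, then $\kappa(E^2v,v)=-\kappa(Ev,Ev)=0$, contrary to \eqref{eq:monomial}. If $m\geq3$, then $Ev\in F'$ as well. Differentiating \eqref{eq:monomial}, we find that the Gram matrix of the vectors $e^{\ii E}v$ and $\ii e^{\ii E}Ev$ of $F$ is
$$
c\begin{pmatrix}1&m/2\\m/2&m(m-1)/4\end{pmatrix}.
$$
Its determinant is negative, which is impossible. So $m=1$, and $Ev\neq0$ by \eqref{eq:monomial}. Since $\kappa$ pairs $V_\lambda$ perfectly with $V_{-\lambda}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:complement}
There is a subalgebra $\mf s'\subset\mf g$ with $\mf g=\mf s'\oplus V$ and $\mf q=(\mf q\cap\mf s'^{\,\C})\oplus F$.
\end{proposition}

\begin{proof}
\emph{Step 1: a graded conjugate of $\mf q$.}
As $A\in\mf p'$, there is $w\in V^\C$ with $A+w\in e^{-\ii\ad_E}\mf q$. For $v=v_-+v_+\in V_{-1/2}\oplus V_{1/2}$, put
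$$
\mf r=e^{-\ii\ad_E}e^{\ad_v}\mf q.
$$
This subalgebra meets $V^\C$ in $F'$ and projects onto $\mf p'$. It contains $A+w-Ae^{-\ii E}v$. The degree $1/2$ part of $e^{-\ii E}v$ is $v_+-\ii Ev_-$, which can be any vector of $V_{1/2}^\C$. Since $A$ is invertible there, we can fix $v$ so that $w-Ae^{-\ii E}v$ has no part of degree $1/2$. Its part of degree $-1/2$ lies in $F'$. Hence $A+w_0\in\mf r$ for some $w_0\in V_0^\C$.

The operator $\ad_{A+w_0}$ preserves $\mf g_\lambda^\C$, and its eigenvalues there have real part $\lambda$. So $\mf r$ is graded. By Lemmas \ref{lem:grading}(a) and \ref{lem:weights},
\begin{equation}\label{eq:r}
\mf r_{-1}=\mf g_{-1}^\C,\quad \mf r_{-1/2}=\mf g_{-1/2}^\C,\quad
\mf r_0/F_0\cong\mf l_0^\C,\quad \mf r_{1/2}\cong\mf u,\quad \mf r_1=0,
\end{equation}
where the isomorphisms are induced by the projection to $\mf l^\C$.

\emph{Step 2: a graded complement.}
Define $\mf s=\bigoplus\mf s_\lambda\subset\mf g$ by
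$$
\mf s_{\pm1}=\mf g_{\pm1}=\mf l_{\pm1},\qquad \mf s_0^\C=\mf r_0\cap\ov{\mf r}_0,\qquad
\mf s_{1/2}^\C=\mf r_{1/2}\oplus\ov{\mf r}_{1/2},\qquad \mf s_{-1/2}=[\mf s_{1/2},\mf s_{-1}].
$$
Clearly $[\mf s_0,\mf s_\lambda]\subset\mf s_\lambda$. By \eqref{eq:r} and the real decomposition $V_0^\C=V_0\oplus F_0$, the projection $\mf s_\lambda\to\mf l_\lambda$ is bijective for $\lambda\neq-1/2$.

Let $y\in\mf s_{-1}$. By \eqref{eq:isotropy}, $k=y+\frac12\ad_E^2y$ lies in $\mf p\cap\mf l=\mf k\subset\mf q$. Hence $\mf r$ contains
$$
e^{-\ii\ad_E}(k-kv)=y-\ii[E,y]-e^{-\ii E}kv.
$$
The last term has components only in degrees $\pm1/2$. Taking the degree zero part gives $[E,y]\in\mf r_0\cap\mf g=\mf s_0$. By Lemma \ref{lem:grading}(b), $\mf s_1=[\mf s_0,E]$. The Jacobi identity now gives, in turn,
\begin{equation}\label{eq:brackets}
[\mf s_1,\mf s_{-1}]\subset\mf s_0,\qquad[\mf s_1,\mf s_{-1/2}]\subset\mf s_{1/2}.
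\end{equation}
If $u\in\mf s_{-1/2}\cap V$, then $Eu\in\mf s_{1/2}\cap V=0$, so $u=0$. With Lemma \ref{lem:grading}(d), this shows that $\mf s_{-1/2}\to\mf l_{-1/2}$ is also bijective. Thus $\mf g=\mf s\oplus V$.

\emph{Step 3: $\mf s$ is a subalgebra.}
The only bracket left to check is $[\mf s_{1/2},\mf s_{-1/2}]\subset\mf s_0$. So let $y\in\mf s_{-1}$ and $x,x'\in\mf r_{1/2}\cup\ov{\mf r}_{1/2}$. We must show that $[x,[x',y]]\in\mf s_0^\C$. Up to complex conjugation there are two cases.

Suppose that $x\in\mf r_{1/2}$ and $x'\in\ov{\mf r}_{1/2}$. Since $\mf g_{-1/2}^\C\subset\mf r\cap\ov{\mf r}$, we have $[x,[x',y]]\in\mf r_0$ and $[x',[x,y]]\in\ov{\mf r}_0$. Their difference $[[x,x'],y]$ lies in $\mf r_0\cap\ov{\mf r}_0$ by \eqref{eq:brackets}. Hence so does each of them.

Suppose that $x,x'\in\mf r_{1/2}$, and put $z=[x,[x',y]]\in\mf r_0$. Let $a,a'\in V_{1/2}^\C$ be the $V$-components of $x,x'$ in \eqref{eq:semidirect}. By Lemma \ref{lem:grading}(c), the $\mf l$-component of $z$ vanishes, so $z\in F_0$. Expanding the brackets and using $V_1=0$, we obtain
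\begin{equation}\label{eq:z}
z=-x(ya')-x'(ya).
\end{equation}
For every $x''\in\ov{\mf r}_{1/2}$, the first case and \eqref{eq:brackets} give
$$
x''z=[[x'',x],[x',y]]+[x,[x'',[x',y]]]\in\mf s_{1/2}^\C\cap V^\C=0.
$$
By conjugation, $x\ov z=x'\ov z=0$. The invariance of $\kappa$ and \eqref{eq:z} then imply $\kappa(z,\ov z)=0$. Hence $z=0$ by Lemma \ref{lem:weights}.

\emph{Step 4: conclusion.}
Checking each degree in \eqref{eq:r}, we get $\mf r=(\mf r\cap\mf s^\C)\oplus F'$. Since $E\in\mf s$, the automorphism $e^{\ii\ad_E}$ preserves $\mf s^\C$, and it maps $F'$ to $F$. The automorphism $e^{-\ad_v}$ is the identity on $V$. Thus $\mf s'=e^{-\ad_v}\mf s$ has the required properties.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $K$ is connected. Indeed, if $K^0$ is its identity component, an invariant K\"ahler form on $G/K^0$ can be averaged over the finite group $K/K^0$. We argue by induction on $n$, the case $n=0$ being trivial. Apply Proposition \ref{prop:dichotomy}.

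If $t_*<\infty$, then $G/H$ has an invariant K\"ahler form $\omega'$ by induction. The closed invariant $(1,1)$-form $\rho$ is positive on the fibres of $\pi$. Hence $\rho+c\,\pi^*\omega'$ is positive at $o$ for large $c$, and so it is an invariant K\"ahler form on $X$.

If $t_*=\infty$, then $\rho\leq0$, and we make the reduction of Lemma \ref{lem:modify}. Let $\mf s'$ be given by Proposition \ref{prop:complement}, and define
$$
\tau(s_1+v_1,s_2+v_2)=\kappa(v_1,v_2),\qquad s_1,s_2\in\mf s',\quad v_1,v_2\in V.
$$
This form is closed, because $V$ is an abelian ideal and $\mf s'$ is a subalgebra preserving $\kappa$, by Lemma \ref{lem:fixed}. The projection to $V^\C$ along $\mf s'^{\,\C}$ maps $\mf q$ into $F$. It therefore maps $\mf k$ into $F\cap V=0$, so $\mf k\subset\mf s'$ and $\tau$ is an invariant form on $X$. For the same reason, $\tau$ is a semipositive $(1,1)$-form. Its kernel is $\mf s'$, while the kernel of $-\rho\geq0$ is $\mf k\oplus V$. These kernels meet in $\mf k$. Hence $\tau-\rho$ is an invariant K\"ahler form.
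\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:algebra}]
A compatible form is taming. For the converse, apply Theorem \ref{thm:main} to a connected Lie group with the given Lie algebra, taking $K$ trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:structure}]
The biholomorphisms preserving $\Omega$ form a closed subgroup of the isometry group of $\Omega^{1,1}$. This is a Lie group with compact isotropy, and its identity component is transitive. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:DN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Lifting to $G/K^0$, we may assume that $K$ is connected. By Lemma \ref{lem:limits}, the metric degenerates at $t_*$ when $t_*$ is finite, so $t_*$ is also the maximal existence time of $\omega_t$. By Proposition \ref{prop:dichotomy}, $t_*=\infty$ exactly when $\rho\leq0$. The limit of $\omega_t/t$ is given by Lemma \ref{lem:limits}. If $K$ is trivial, then $\rho$ is exact on $X$ by \eqref{eq:koszul}. It cannot be positive on a compact complex submanifold of positive dimension, so $t_*=\infty$.
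\end{proof}

\section{The invariant Aeppli slice}\label{sec:slice}

Let $X$ be as in Theorem \ref{thm:main}, with $n\geq2$, and let $\omega$ be the $(1,1)$-part of an invariant Hermitian-symplectic form. As in \cite{Kwong,CC}, let $\mathcal S(\omega)$ be the set of positive forms $\omega+(d\xi)^{1,1}$, where $\xi$ is an invariant real $1$-form. Cao and Chen proved that $\mathcal S(\omega)$ is bounded when $G$ is unimodular \cite[Lemma 6]{CC}. The converse also holds.

\begin{proposition}\label{prop:slice}
If $G$ is not unimodular, then the volume has no critical point on $\mathcal S(\omega)$, and $\mathcal S(\omega)$ is unbounded.
\end{proposition}

\begin{proof}
Here the volume is the determinant with respect to a fixed invariant metric. Suppose that $\omega'$ is a critical point, so that $\tr_{\omega'}(d\xi)^{1,1}=0$ for all invariant $\xi$. The metric $\omega'$ is Hermitian-symplectic. Taking $\xi=\xi_{\omega'}$ and using Lemma \ref{lem:identities}, we find that its torsion vanishes. Next take $\xi=\ii(\ov\beta-\beta)$ with $\beta=\theta^{1,0}$. Formula \eqref{eq:modular}, which holds for every invariant metric, gives $0=-2|\beta|^2$. So $\theta=0$, a contradiction.

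If the slice were bounded, the volume would attain a maximum on its closure. It vanishes on the boundary, so this maximum would be a critical point.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the K\"ahler metric of Theorem \ref{thm:main} cannot always be found in the given slice. The second shows that the degrees $\pm1/2$ of Lemma \ref{lem:weights} occur.

\begin{example}
Consider $\mf{aff}(\R)\oplus\R^2$, the algebra used in the closing remark of \cite{CC}. It has a coframe $b_1,\dots,b_4$ whose only nonzero differential is $db_2=-b_{12}$, where $b_{ij}=b_i\wedge b_j$. Let $b_1+\ii b_2$ and $b_3+\ii b_4$ have type $(1,0)$. The form $\Omega=b_{12}+b_{34}+b_{13}$ is closed. It tames $J$, since
$$
\Omega(v,Jv)=\sum_jv_j^2-v_1v_4+v_2v_3\geq\tfrac12\sum_jv_j^2.
$$
Its $(1,1)$-part is $\omega=b_{12}+b_{34}+\frac12(b_{13}+b_{24})$. Every element of $\mathcal S(\omega)$ has the form $\omega+s\,b_{12}$, and
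$$
d(\omega+s\,b_{12})=-\tfrac12\,b_1\wedge b_2\wedge b_4\neq0.
$$
So the slice contains no K\"ahler metric. As $n=2$, it contains no balanced metric either. The K\"ahler form $b_{12}+b_{34}$ lies in a different slice.
\end{example}

\begin{example}
Let $\mf g$ have basis $A,E,v_-,v_+$ and nonzero brackets
$$
[A,E]=E,\qquad[A,v_\pm]=\pm\tfrac12v_\pm,\qquad[E,v_-]=v_+.
$$
The vectors $Z=A-\ii E$ and $w=v_-+\ii v_+$ satisfy $[Z,w]=-\frac12w$, so they span a subalgebra $\mf q$ defining a complex structure. We have $\chi_X(Z)=\frac32$ and $\chi_X(w)=0$. In terms of the dual basis, \eqref{eq:koszul} gives $-\rho=\frac32E^*\wedge A^*\geq0$. Its kernel is the ideal $V$ spanned by $v_-$ and $v_+$, with $V_{\pm1/2}=\R v_\pm$ and $F'=\C v_-$. The form
$$
\tau-\rho=v_-^*\wedge v_+^*+\tfrac32E^*\wedge A^*
$$
is K\"ahler. Here $\mf g$ preserves $\kappa=v_-^*\wedge v_+^*$, although it preserves no inner product on $V$.
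\end{example}

\end{document}
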